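# The exact amount of randomness in explicit chaotic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the functions $\sin^2(\theta\pi z^n)$ produce independent numbers. Let $\theta$ be of size $T$, let each reading of the phase $\theta z^n$ carry information $I$, and let $\kappa=1$ or $2$ of the parameters $\theta,z$ be random and hidden. The first $N$ readings are close in total variation to an independent sequence as long as $NI\le(1-\varepsilon)\kappa\ln(Tz^N)$, and this bound is sharp. When $z$ is known, the result holds for almost every $z$. In that case the conditional entropy of a rounded reading drops abruptly from $I$ to the Lyapunov exponent at time $\ln T/(I-\ln z)$. The proof transfers sharp smoothing estimates for averages over curves to tori of growing dimension.

**An explicit function can generate values that are not determined by the previous ones. A random number generator needs more: all its values together should be indistinguishable from independent ones. Counting the possible parameters shows that this cannot hold beyond a certain number of steps. We prove that geometric progressions modulo one reach this limit. Each hidden real parameter supplies $\ln T+N\ln z$ nats of randomness during $N$ steps, and asymptotically none of it is wasted.**

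## I. INTRODUCTION

González, Reyes and Guerrero [1] studied the functions

$$X_n=\sin^2(\theta\pi z^n),\qquad z>1. \tag{1}$$

They showed that for a noninteger rational $z=p/q$ the next value is not a function of finitely many past values, and they found the complexity $K=\ln p$. For irrational $z$ they proposed, without proof, that the values are independent. Their argument lets $\theta$ range over an unbounded set, whereas a generator draws $\theta$ from an interval of finite length $T$. This raises two questions.

1. How many values, read with finite precision, are jointly independent?
2. How predictable does the sequence become afterwards?

Much is known about particular statistics of $\theta z^n \bmod 1$. For almost every $z$ the sequence is uniformly distributed [2], and so are its blocks of any fixed length [3,4]. The discrepancy obeys a law of the iterated logarithm [5,6]. For integer $z$, large deviations already reveal dependence [7]. These results concern averages along one orbit, not the joint law of the whole output.

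When the number $N$ of values is fixed and the precision grows with $T$, the optimal precision follows from Sprindžuk's theorem [8]. Related results for truncated congruential generators [9] also need a precision that grows with $N$. Neither covers fixed precision with $N$ proportional to $\ln T$.

In that regime there is a simple upper limit. During $N$ steps only about $Tz^N$ values of $\theta$ can be told apart, and the same holds for $z$. A table of independently chosen random words attains the corresponding limit, by the soft covering theorem [10]. We show that function (1) attains it too, with only two real parameters. To our knowledge, no sharp result of this kind was previously available for it.

The main external tools are the smoothing theorems of Ko, Lee and Oh [11,12], which build on Refs. [13]. Estimates of Kakeya type have been applied to randomness and covering before, through finite fields [14].

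Section II states the results. Sections III and IV contain the arithmetic and geometric estimates. Sections V and VI answer the two questions, and Sec. VII gives examples.

## II. MEASURED STOCHASTIC FUNCTIONS

### A. Devices

Write $\mathbb T=\mathbb R/\mathbb Z$. A *device* receives a phase $x\in\mathbb T$ and returns a reading $y\in\mathcal Y$ with law $\rho(x,y)\,d\nu(y)$. Here $\nu$ is the law of the reading for a uniform phase, so that $\int\rho\,d\nu=\int\rho\,dx=1$. Norms on $\mathbb T^n\times\mathcal Y^n$ refer to the measure $dx\,d\nu^n$.

We always assume that, for some $0<\beta<1$,

$$\rho\in L^2,\qquad \|\rho(\cdot+h,\cdot)-\rho\|_1\le C|h|^\beta . \tag{2}$$

The information in one reading is

$$I=\iint\rho\ln\rho\;dx\,d\nu ,$$

and we assume $I>0$. The following devices satisfy (2).

- **Rounding.** The value $\sin^2\pi x$ is assigned to one of finitely many intervals. Then $I$ is the entropy of $\nu$.
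- **Measurement noise.** Gaussian noise is added to $\sin^2\pi x$.
- **Phase noise.** The reading is $x+\eta \bmod 1$, where $\eta$ has a density of bounded variation.

### B. Hidden parameters

We consider three experiments, with $1<a<b$.

| | $\theta$ | $z$ | $\kappa$ |
|---|---|---|---|
| A | uniform on $[T,2T]$ | known | 1 |
| B | equal to $T$ | uniform on $[a,b]$ | 1 |
| C | uniform on $[T,2T]$ | uniform on $[a,b]$, independent of $\theta$ | 2 |

Let $Y_1,Y_2,\dots$ be conditionally independent readings of the phases $x_n+\theta z^n$. The offsets $x_n$ are independent, uniform, and *known to the observer*. Define

$$\Delta_N=\mathbb E_x\, d_{\rm TV}\big(\text{law of }(Y_1,\dots,Y_N)\text{ given }x,\ \nu^N\big).$$

Thus $\Delta_N$ is the largest advantage that any statistical test can have in distinguishing the record from independent readings.

The offsets can be removed in two situations.

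First, for phase noise the observer can subtract them. The distance is then the same for every $x$, including $x=0$.

Second, in experiment A the offsets only describe the position of the seed interval. Drawing $\theta$ from $[\Theta,\Theta+T]$ without offsets amounts to taking $x_n=(\Theta-T)z^n$. For transcendental $z$, this point is equidistributed in $\mathbb T^N$ as $\Theta$ ranges over $\mathbb R$, by the Kronecker–Weyl theorem. The distance is continuous in $x$ by (2), since $\theta z^n \bmod 1$ has a bounded density. Hence, for finite $N$ and any device, $\Delta_N$ is the mean over $\Theta$ of the distance for function (1) itself.

### C. Results

In the next statement, put $a=b=z$ for experiment A.

**Theorem 1.** *Fix a device. There is a Lebesgue null set $E\subset(1,\infty)$ such that the following holds in experiment A for $z\notin E$, and in experiments B and C for all $1<a<b$. Let $0<\varepsilon<1$ and $T\to\infty$.*

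(i) *$\Delta_N\to0$, uniformly over all $N$ with $NI\le(1-\varepsilon)\,\kappa\ln(Ta^N)$.*

(ii) *$\Delta_N\to1$, uniformly over all $N$ with $NI\ge(1+\varepsilon)\,\kappa\ln(Tb^N)$.*

For known $z$ and $I>\ln z$, the transition occurs at

$$N_c=\frac{\ln T}{I-\ln z}. \tag{3}$$

To describe it further, let $\iota_n(T)$ be the mutual information between $Y_n$ and $(x,Y_1,\dots,Y_{n-1})$. It measures what the best possible forecast knows about the next reading.

**Theorem 2.** *The set $E$ can be chosen so that the following also holds in experiment A, whenever $z\notin E$ and $I>\ln z$. If $T\to\infty$ and $n/N_c$ tends to a finite limit $\tau$, then*

$$\iota_n(T)\longrightarrow\begin{cases}0,&\tau<1,\\ I-\ln z,&\tau>1.\end{cases}$$

For rounding, the conditional entropy of the next reading is $I-\iota_n(T)$. It therefore drops from $I$ to $\ln z$ at time $N_c$.

### D. Reduction to one step

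Put

$$F_n(x,y)=\prod_{j=1}^n\rho(x_j,y_j),\qquad D_n=F_n-F_{n-1},\qquad v(z)=(z,z^2,\dots,z^n),$$

with $F_0=1$. Let $\mathcal Af(x,y)$ be the average of $f(x+\theta v(z),y)$ over the hidden parameters. The pair $(x,Y)$ has density $\mathcal AF_N$, so

$$2\Delta_N=\|\mathcal AF_N-1\|_1\le\sum_{n\le N}\|\mathcal AD_n\|_1. \tag{4}$$

Changing one factor at a time, we get from (2)

$$\|f(\cdot+h,\cdot)-f\|_1\le C\sum_j|h_j|^\beta\qquad\text{for } f=F_n,\ D_n. \tag{5}$$

We will show that random translations along the derivatives of $v(z)$ almost annihilate $D_n$ (Sec. III). We will then show that these translations hardly change the average over the hidden parameters (Secs. IV and V).

## III. POLYNOMIALS WITH SMALL DERIVATIVES

In this section constants depend only on the device and on $[a,b]$. We write $P^{[i]}=P^{(i)}/i!$, and likewise for $v$. A Fourier frequency $(P_1,\dots,P_n)\in\mathbb Z^n$ is identified with the polynomial $P(w)=\sum_j P_jw^j$.

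### A. Bounded coefficients

If $P$ has degree at most $m$ and $|P_j|\le H$, then

$$|P^{[i]}(z)|\le CHm^iz^m/i!\qquad(z\in[a,b]). \tag{6}$$

The following lower bound is of a standard type; compare Ref. [15].

**Lemma 1.** *There is $C_0$ with the following property. Let $H\ge2$ and $J(H)=\lceil C_0\ln H\rceil$. Every integer polynomial of degree $m\ge1$ with $|P_j|\le H$ satisfies*

$$\max_{1\le i\le J(H)}|P^{[i]}(z)|\ge z^m(2m)^{-J(H)}\qquad(z\in[a,b]).$$

*Proof.* The function $f(w)=P'(w)/(mw^{m-1})$ is holomorphic on $\Omega=\{|w|>(1+a)/2\}\cup\{\infty\}$. It satisfies $|f|\le CH$ there, and $|f(\infty)|\ge1$.

Remove from $\Omega$ the disk $|w-z|\le \varrho$, where $\varrho=\varrho_0/m^2$ and $\varrho_0$ is a small constant. The harmonic measure of its boundary, seen from infinity, is at least $c/\ln(1/\varrho)$. This follows by comparison with the Green function of $\Omega$ with pole at $z$. The two-constants theorem then gives

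$$\max_{|w-z|=\varrho}|P'(w)|\ge c\,mz^m\varrho^{\,C_1\ln H}.$$

Expand $P'(w)=\sum_{i\ge1} iP^{[i]}(z)(w-z)^{i-1}$. By (6) and $m\varrho\le\sqrt\varrho$, the terms with $i>J$ contribute at most $CHmz^m\varrho^{J/2}$. This is less than half of the lower bound once $J\ge C_2\ln H$. Hence some $i\le J$ has $|P^{[i]}(z)|\ge c'z^m\varrho^{\,C_1\ln H}$. It remains to take $C_0$ large. ∎

### B. Random translations of the phases

Let $\zeta_1,\zeta_2,\dots$ be independent, with density proportional to $\zeta^{-4}\sin^4(\pi\zeta/2)$. They have a finite first moment. The function $\varphi(t)=\mathbb Ee^{2\pi i\zeta t}$ vanishes for $|t|\ge1$ and satisfies $|1-\varphi(t)|\le C|t|$. Define

$$V_{r,u}f(x,y)=\mathbb E\,f\Big(x+e^uz^{-n}\sum_{i=1}^r\zeta_i\,v^{[i]}(z),\ y\Big).$$

This operator depends on $z$ and is a contraction of $L^1$. It multiplies the frequency $P$ by $\prod_{i\le r}\varphi\big(e^uz^{-n}P^{[i]}(z)\big)$.

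Let $L$ be large, $1\le n\le L/\ln a$, and $H_1=\lceil L^{4/\beta}\rceil$. Replace $\rho$ by its Fejér mean of degree $H_1$ in $x$, and let $D$ be the resulting version of $D_n$. By (2),

$$\|D-D_n\|_1\le CnH_1^{-\beta}\le CL^{-3}. \tag{7}$$

The function $D$ still satisfies (5). All its frequencies have $|P_j|\le H_1$ and $P_n\ne0$.

Lemma 1 shows that about $\ln L$ derivatives annihilate $D$. The geometric estimates allow only a fixed number of derivatives. On average over $z$, a fixed number is enough.

**Lemma 2.** *There are constants $k$ and $c>0$ such that, for large $L$,*

$$\int_a^b\|V_{k,\sqrt L}\,D\|_1\,dz\le e^{-cL^{1/4}} .$$

*Proof. Choice of constants.* Put $J_1=J(H_1)=O(\ln L)$. Fix $\gamma>0$ so small that $(1-3\gamma)^{J_1}\ge L^{-1/4}$ for large $L$. Let

$$W(l)=\int|\hat\rho(l,y)|^2d\nu(y),$$

so that $W(l)\le1$ and $\sum_lW(l)=\|\rho\|_2^2$. Taking Fejér means only decreases these numbers. Let $\delta>0$ be small compared with $\gamma$, as specified at the end. Choose $H\geq 1$ with $\sum_{|l|>H}W(l)\le\delta$, and set

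$$k_0=J(2H),\qquad k=k_0+\lceil1/\gamma\rceil .$$

*Adding one derivative at a time.* For $k\le r\le J_1$ put $u_r=(1-3\gamma)^{r-k}\sqrt L$ and $V_r=V_{r,u_r}$. Then $u_r\ge L^{1/4}$. Since $(2n)^{J_1}=e^{O(\ln^2L)}$, Lemma 1 gives $V_{J_1}D=0$. Moreover,

$$\|V_rD\|_1\le\|V_r(1-V_{r+1})D\|_1+\|V_{r+1}D\|_1.$$

Fix $r<J_1$, write $u=u_r$, and partition $[a,b]$ into intervals $B$ of length between $\frac12e^{-\gamma u}$ and $e^{-\gamma u}$. It suffices to prove, for each $B$,

$$\frac1{|B|}\int_B\|V_r(1-V_{r+1})D\|_1\,dz\le e^{-cu}. \tag{8}$$

*Restriction to the last coordinates.* Fix $z_B\in B$. For $z\in B$ and $j\le n$, the powers $z^j$ and $z_B^j$ agree within a factor 2. Put

$$\ell=\lceil(1+\delta)u/\ln z_B\rceil,\qquad \ell'=\lfloor(1-\delta)u/\ln z_B\rfloor .$$

For $i\le r+1$, the coordinates $j\le n-\ell$ of $e^uz^{-n}v^{[i]}(z)$ are at most $2n^{r+1}e^{-\delta u}$. By (5), we may replace them by zero in both operators, with an error $e^{-cu}$. The factors of $D$ in these coordinates then integrate to one.

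By the Cauchy–Schwarz inequality and Parseval's identity, the square of the remaining norm is at most

$$\sum_PW(P)\,|m_z(P)|^2,\qquad W(P)=\prod_jW(P_j). \tag{9}$$

Here $P$ has only exponents $\max(0,n-\ell)<j\le n$ and has $|P_j|\le H_1$. The multiplier $m_z(P)$ of $V_r(1-V_{r+1})$ is at most 2 in modulus. It vanishes unless

$$|P^{[i]}(z)|\le e^{-u}z^n\qquad(1\le i\le r). \tag{10}$$

*Total weight.* Let $\mathcal P$ be the set of those $P$ that satisfy (10) at some point of $B$. We claim that

$$\sum_{P\in\mathcal P}W(P)\le e^{C\delta u}, \tag{11}$$

with $C$ independent of $\delta$. As in Sprindžuk's method [8], we compare two polynomials that are small on the same interval.

For $P\in\mathcal P$ and $1\le i\le k_0$, expand at a point $z\in B$ where (10) holds:

$$P^{[i]}(z_B)=\sum_{l\ge i}\binom li P^{[l]}(z)(z_B-z)^{l-i}.$$

Use (10) for $l\le r$. For $l>r$ use (6) and $\gamma(r+1-k_0)\ge1$. This gives

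$$|P^{[i]}(z_B)|\le e^{-u+O(\ln^2L)}z_B^n .$$

Call an index $j>n-\ell'$ *upper*, and the other indices *lower*. Suppose two members of $\mathcal P$ have the same lower coefficients. Suppose also that their upper coefficients of modulus greater than $H$ have the same positions and values. Their difference then has coefficients bounded by $2H$.

If the difference were nonzero, its degree would exceed $n-\ell'$. By Lemma 1, one of its first $k_0$ normalized derivatives at $z_B$ would be at least $(2n)^{-k_0}e^{-(1-\delta)u}z_B^n$ in modulus. This contradicts the preceding bound.

So these data determine $P$. Since $W\le1$, the sum in (11) is at most $(1+\delta)^{\ell'}\|\rho\|_2^{2(\ell-\ell')}$, which proves the claim.

*Averaging over $B$.* Fix $P\in\mathcal P$ and consider points where (10) holds. If also $|P^{[r+1]}(z)|\le e^{-(1-2\gamma)u}z^n$, then the bound on $1-\varphi$ gives $|m_z(P)|\le Cre^{-\gamma u}$. At the other points,

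$$|P^{[r]}(z)|\le2e^{-u}z_B^n,\qquad |(P^{[r]})'(z)|\ge\tfrac12e^{-(1-2\gamma)u}z_B^n .$$

A nonconstant polynomial of degree at most $n$ takes each value at most $n$ times. By a change of variables, these points have measure at most $8ne^{-2\gamma u}\le16ne^{-\gamma u}|B|$.

The average of (9) over $B$ is therefore at most $C(n+r^2)e^{(C\delta-\gamma)u}$. Choosing $\delta$ with $C\delta\le\gamma/2$ proves (8). ∎

## IV. AVERAGES OVER LINES, CURVES AND CONES

A smooth curve $\Gamma$ in $\mathbb R^d$, $d\ge3$, is *nondegenerate* if $\det(\Gamma',\dots,\Gamma^{(d)})\neq0$. Let $\psi$ and $\chi$ be smooth compactly supported cutoffs, with $\chi$ supported in $(1/2,4)$. Write $L^p_\alpha$ for the Sobolev space of order $\alpha$, and $p'=p/(p-1)$. We use three theorems of Ko, Lee and Oh. Affine changes of $s$ and $t$ convert their normalizations of the cutoffs to ours.

**(a)** For $p>1$ sufficiently close to 1, depending on $d$, the restricted X-ray transform

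$$f\mapsto\psi(s)\int f(\xi+t\Gamma(s),t)\,\chi(t)\,dt$$

is bounded from $L^p(\mathbb R^{d+1})$ to $L^p_{1/p'}(\mathbb R^{d+1})$ [12].

**(b)** Put $A_tf(\xi)=\int f(\xi+t\Gamma(s))\psi(s)\,ds$. For $2(d-1)<q<\infty$, the operator $A_1$ is bounded from $L^q(\mathbb R^d)$ to $L^q_{1/q}(\mathbb R^d)$ [11, Theorem 1.1].

**(c)** For $4d-2\le q<\infty$ and $\alpha<2/q$, the operator $f\mapsto\chi(t)A_tf$ is bounded from $L^q(\mathbb R^d)$ to $L^q_\alpha(\mathbb R^{d+1})$ [11, Theorem 1.3].

Let $s$ have a smooth probability density supported in $(1/2,3/2)$. Let $t$ be independent of $s$ and uniform on $[1,2]$. Define a random vector in $\mathbb R^{d+1}$ by

$$Z=\vartheta\cdot(1,s,\dots,s^d),\qquad \vartheta=\begin{cases}t&\text{in A},\\ 1&\text{in B},\\ ts&\text{in C}.\end{cases}$$

For a linear map $\Lambda:\mathbb R^{d+1}\to\mathbb R^n$ put

$$S_\Lambda f(x,y)=\mathbb Ef(x+\Lambda Z,y).$$

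In experiment A the expectation is over $t$ only, and norms of $S_\Lambda f$ include integration over the law of $s$.

**Lemma 3.** *Let $p>1$ be sufficiently close to 1 and let $0<\alpha<\kappa/p'$. For $h\in\{0\}\times\mathbb R^d$,*

$$\big\|S_\Lambda\big[f(\cdot+\Lambda h,\cdot)-f\big]\big\|_p\le C|h|^\alpha\|f\|_p .$$

*The constant does not depend on $n$ or $\Lambda$.*

*Proof.* We first prove the inequality for functions $g$ on $\mathbb R^{d+1}$, with $\Lambda$ the identity. Recall that $\|G(\cdot+h)-G\|_p\le C|h|^\alpha\|G\|_{L^p_\alpha}$ for $0<\alpha<1$. Take $\chi=1$ on $[1,2]$.

In experiment A, apply (a) to $g(\xi_0+t,\xi)1_{[1,2]}(t)$ and the curve $(s,\dots,s^d)$. Then integrate the $p$th power over $\xi_0$.

In experiment B, apply (b) in the last $d$ coordinates, with $q=p'$. This bounds the difference operator on $L^{p'}$. It is a convolution operator, so it has the same norm on $L^p$.

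In experiment C, we have $Z=t\,(s,\dots,s^{d+1})$, and this curve is nondegenerate in $\mathbb R^{d+1}$. Apply (c) with $q=p'$ and integrate over $t$ by Hölder's inequality. Then pass from $L^{p'}$ to $L^p$ as before.

We now use Calderón's transference argument [16]. Apply the Euclidean inequality to

$$g(\xi)=f(x+\Lambda\xi,y)\,1_{\{|\xi|\le M\}} .$$

Since $Z$ is bounded, the cutoff does not affect the left side at points with $|\xi|\le M-C-|h|$. Integrate the $p$th power over $(x,y)$, divide by the volume of the ball, and let $M\to\infty$. Translation invariance of $dx$ gives the lemma. ∎

## V. RANDOM NUMBER GENERATORS

### A. Independence before the limit

Fix $\varepsilon$ and $1<a<b$, and put $L=\ln(Ta^n)$. In experiment C, let $\theta$ temporarily have the law of $Tts$, independently of $z$. We claim that, for large $T$,

$$\|\mathcal AD_n\|_1\le CL^{-3}\qquad\text{whenever }nI\le(1-\varepsilon)\kappa L. \tag{12}$$

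In experiment A the left side is to be averaged over $z\in[a,b]$. By (7), it suffices to treat $D$.

Take $k$ from Lemma 2. Put $\omega=\varepsilon/(8k)$ and $\sigma=e^{-\omega L}$. Fix $d\ge\max(3,k)$ with $(d+1)\omega\ge2\ln b/\ln a$. Let $z_0$ be uniform on $[a,b]$ and independent of $(s,t)$, and use the parameters

$$z=z_0+\sigma s,\qquad\theta=T\vartheta .$$

This changes the joint law of $(\theta,z)$ by $O(\sigma)$ in total variation. Define

$$\Lambda\xi=T\sum_{i=0}^d\xi_i\,\sigma^i\,v^{[i]}(z_0).$$

By Taylor's formula, each coordinate of $\theta v(z)-\Lambda Z$ is $O\big(Tb^n(n\sigma)^{d+1}\big)=O(e^{-L/2})$. So by (5), up to an error $e^{-cL}$, we have to bound the mean over $z_0$ of $\|S_\Lambda D\|_1$.

Let $V$ be the operator $V_{k,\sqrt L}$ at the point $z_0$. Then

$$\|S_\Lambda D\|_1\le\|VD\|_1+\|S_\Lambda(1-V)D\|_p .$$

Lemma 2 bounds the mean of the first term.

For the second term, note that $V$ averages translations by vectors $\Lambda h$. Here $h_i=\zeta_ie^{\sqrt L}\sigma^{-i}/(Tz_0^n)$ for $1\le i\le k$, and the other coordinates of $h$ vanish. For large $L$,

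$$|h|\le e^{-(1-\varepsilon/4)L}\sum_{i\le k}|\zeta_i| .$$

Since $\rho\in L^2$, we have $p'\ln\|\rho\|_p\to I$ as $p\downarrow1$. Choose $p$ in the range of Lemma 3 with $p'\ln\|\rho\|_p\le(1+\varepsilon/4)I$, and take $\alpha=(1-\varepsilon/4)\kappa/p'$. Using $\|D\|_p\le2\|\rho\|_p^n$, we obtain

$$\|S_\Lambda(1-V)D\|_p\le C\exp\Big\{\frac{\kappa L}{p'}\Big[(1+\tfrac\varepsilon4)(1-\varepsilon)-(1-\tfrac\varepsilon4)^2\Big]\Big\}\le Ce^{-\varepsilon\kappa L/(4p')} .$$

This proves (12). The sharp constant in Theorem 1 comes from the sharp smoothing order $\kappa/p'$.

The condition in (12) is linear in $n$ and holds at $n=0$. If it holds at $N$, it therefore holds at every $n\le N$. Then (4) gives

$$\Delta_N\le C\sum_{n\ge1}(\ln T+n\ln a)^{-3}\le C(\ln T)^{-2}. \tag{13}$$

This proves Theorem 1(i) for experiment B. It also proves it for experiment C, because the law of $ts$ tends in total variation to the uniform law on $[1,2]$ as the law of $s$ concentrates at 1.

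In experiment A, (13) holds on average over $z$. Since $\Delta_N$ is nondecreasing in $N$, it also bounds the average of the supremum over admissible $N$. The bound is summable along $T=2^m$. Thus, outside a null set of $z$, this supremum tends to zero along powers of two, for all rational $a,b,\varepsilon$ with $a<z<b$.

To reach all $T$, note that the position of the seed interval can be absorbed in $x$. An interval of length $T$ splits into intervals of length $T'\le T$, with a remainder of relative length at most $T'/T$. By convexity,

$$\Delta_N(T)\le\Delta_N(T')+T'/T .$$

Take for $T'$ a power of two comparable to $T/\ln T$, decrease $\varepsilon$, and take $a$ close to $z$. This completes the proof of Theorem 1(i).

### B. Dependence after the limit

Divide the range of the hidden parameters into cells on which each $\theta z^n$, $n\le N$, varies by at most $N^{-2/\beta}$. This needs $M\le(N^CTb^N)^\kappa$ cells for large $N$. Choose one representative in each cell. By (5), replacing the parameters by their representative changes the law of $(x,Y)$ by $O(1/N)$.

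For fixed $I'<I$, consider the event

$$\mathcal E=\big\{F_N(x+\theta v(z),Y)\ge e^{NI'}\text{ for some representative }(\theta,z)\big\}.$$

For the true parameters, the pairs $(x_n+\theta z^n,Y_n)$ are independent with density $\rho$. By the law of large numbers, $\mathcal E$ has probability tending to one as $N\to\infty$. Under $dx\,d\nu^N$, Markov's inequality gives

$$\Pr(\mathcal E)\le Me^{-NI'}. \tag{14}$$

Taking $I'=I/(1+\varepsilon/2)$ proves Theorem 1(ii). No value of $z$ has to be excluded here. ∎

## VI. FORECASTING

We now prove Theorem 2. Write $\mathcal I$ for mutual information. Let $R(N,T)$ be the relative entropy of the law of $(x,Y_1,\dots,Y_N)$ with respect to $dx\,d\nu^N$. Without conditioning on $x$, the readings are independent with law $\nu$. The chain rule therefore gives

$$R(N,T)=\sum_{n\le N}\iota_n(T)=NI-\mathcal I(\theta;Y_1,\dots,Y_N\mid x). \tag{15}$$

We first show that, for $N=O(\ln T)$,

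$$R(N,T)=\max\{0,\ NI-\ln(Tz^N)\}+o(\ln T). \tag{16}$$

We may assume that $N/\ln T$ tends to a positive limit. Applying the data processing inequality to the event in (14) gives

$$R\ge(1-o(1))(NI'-\ln M)-\ln2 .$$

Letting $I'\uparrow I$ and using $R\ge0$ proves the lower bound in (16).

For the upper bound, keep each reading independently with rational probability $\mu$, and erase it otherwise. This defines a device with information $\mu I$. Enlarge $E$ so that Theorem 1 holds for all these devices.

Suppose $N\mu I\le(1-\varepsilon)\ln(Tz^N)$. The joint density $g$ of $x$ and the erased record then satisfies $\|g-1\|_1\to0$ and $\|g\|_2^2\le C^N$. The mass $m_0=\int_{\{g>2\}}g$ tends to zero, so Jensen's inequality gives

$$\int g\ln g\le\ln2+m_0\ln(C^N/m_0)=o(N).$$

By (15), the erased record carries information $N\mu I-o(N)$ about $\theta$, given $x$. The full record carries at least as much. Optimizing $\mu$ and letting $\varepsilon\to0$ proves (16).

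To pass from sums to single times, we use two inequalities:

$$\iota_{n+j}(T)\ge\iota_n(Tz^j),\qquad \iota_n(T)\le\iota_n(T')+I\,T'/T\quad(T'\le T).$$

The first follows by discarding the first $j$ readings. For the second, reveal which subinterval of length $T'$ contains $\theta$, and bound the information by $I$ on the remainder.

Let $m=\lfloor\delta\ln T\rfloor$, with $\delta>0$ small and fixed, and put $T_\pm=Tz^{\pm2m}$. For $0\le j\le m$, the inequalities give

$$\iota_{n-j}(T_+)-Iz^{-m}\le\iota_n(T)\le\iota_{n+j}(T_-)+Iz^{-m}.$$

The left inequality requires $j<n$, and we need it only when $\tau>1$. Averaging over $j$ yields

$$\frac{R(n,T_+)-R(n-m,T_+)}m-o(1)\le\iota_n(T)\le\frac{R(n+m,T_-)-R(n,T_-)}m+o(1).$$

Take $\delta$ small enough that all these times lie on the same side of the transition. By (16), the upper bound tends to zero if $\tau<1$, and both bounds tend to $I-\ln z$ if $\tau>1$. ∎

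## VII. APPLICATIONS

### A. Random digits

Read $X_n$ through $Q>z$ intervals of equal arcsine measure, so that $I=\ln Q$. For almost every $z$, and for most seed intervals of length $T$, function (1) supplies

$$(1+o(1))\,\frac{\ln T}{\ln(Q/z)}$$

nearly independent uniform digits, and no more. Reference [1] recommends changing $\theta$ after a fixed number of steps. This formula gives the largest such number for which a block remains independent.

### B. Hiding both parameters

Let $Y_n=\theta z^n+\eta_n \bmod 1$, where the $\eta_n$ are independent and uniform on an arc of length $1/Q$. No offsets are needed, and $I=\ln Q$. Suppose both $\theta$ and $z$ are hidden.

If $a>\sqrt Q$, Theorem 1(i) applies to every $N$. The entire infinite record then tends in total variation to an independent uniform sequence as $T\to\infty$. If $b<\sqrt Q$, a test detects the dependence within $O(\ln T)$ steps.

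With only one hidden parameter, such a test exists whenever $b<Q$. In the range $\sqrt Q<z<Q$, hiding the second parameter thus turns a finite horizon into an infinite one.

### C. Rational ratios and the exceptional set

Some values of $z$ must be excluded in experiment A. For $z=p/q$ and phase noise, $qY_{n+1}-pY_n=q\eta_{n+1}-p\eta_n \bmod 1$, which is not uniform when the noise is small. Every algebraic $z$ has a similar relation.

For $z=p/q$ the natural comparison is the random map that chooses uniformly among the $q$ possible next phases. Fix the fractional part of $\theta$. As the periodicity found in Ref. [1] shows, the residues of $\lfloor\theta\rfloor$ modulo $q^N$ correspond to the $q^N$ possible sequences of choices. The two processes are therefore close when $q^N\ll T$ and far apart when $q^N\gg T$. The horizon is $\ln T/\ln q$, which is formula (3) with $I$ replaced by the complexity $K=\ln p$.

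## VIII. CONCLUSION

We have turned the independence proposed in Ref. [1] into a theorem with a sharp range. With $\kappa$ hidden parameters, the readings pass every statistical test until their total information reaches $\kappa\ln(Tz^N)$, and they fail a specific test soon after. For known $z$, the forecast information jumps at that time from zero to $I-\ln z$.

Two limitations remain. The null set in experiment A is not explicit, so we do not decide particular values such as $z=\pi$. For devices other than phase noise, we need known random offsets or, in experiment A, a typical seed interval. The particular interval $[0,T]$ is not covered for those devices.
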